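# Euclidean and Canonical Free Energies of Fields of Arbitrary Spin in the Presence of Killing Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact relation between the covariant Euclidean free energy $F^E$ and the canonical free energy $F^C$ is established for tensor and spinor fields of any spin outside a nonextremal Killing horizon. The background may rotate, and no symmetry other than stationarity is assumed. In Pauli-Villars regularization $F^E-F^C$, finite part included, is given by finitely many determinants of elliptic differential operators on the bifurcation surface. These operators are absent for spins 0 and 1/2, as Fursaev conjectured. For antisymmetric tensors they are the Hodge Laplacians of the surface. For spin 2 we find them on an arbitrary Einstein background, the Kerr black hole in particular: they are the stability operator of a marginally trapped surface and an operator of the Stokes type. The derivation compares the Euclidean eigenfunctions with the modes that are smooth on the future horizon.

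## 1 Introduction

The free energy of a quantum field on a stationary space-time can be defined in two ways. The Euclidean definition [1] is $F^E=\beta^{-1}W-E^0$, where $W$ is the one-loop action on the manifold ${\cal M}_\beta$ with period $\beta$ in imaginary time and $E^0$ is the vacuum energy. The canonical definition is the sum over one-particle levels,

$$
F^C=\frac{\eta}{\beta}\int dn(\omega)\,\ln\left|1-\eta e^{-\beta\omega}\right| ,\tag{1.1}
$$

with $\eta=1$ for bosons and $\eta=-1$ for fermions. When there is a horizon, ${\cal M}_\beta$ has conical singularities and the number of levels $dn$ is infinite.

Demers, Lafrance and Myers [2] noticed that Pauli-Villars fields make $dn$ finite. Fursaev [3] showed that the divergences of $F^C$ and $F^E$ then agree for scalars and spinors on static four-dimensional backgrounds. He conjectured that the entire regularized functionals agree, and left open the cases of higher spins and of rotation.

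More has been learned since for special geometries. Law and Parmentier [4] used the quasinormal mode formula of Ref. [5] to argue for the equality in the case of scalars on spherically symmetric black holes. For vectors the equality fails because of Kabat's contact term [6]. This term has been explained by edge modes on static backgrounds, for the Maxwell, Proca and $p$-form fields [7]–[9].

For higher spins a splitting into bulk and edge parts was found on the sphere [10]. Grewal, Law and Parmentier [11], building on Ref. [12], extended it to static spherically symmetric black holes by a formal analyticity argument. They attributed the edge part to quasinormal modes which do not continue to regular Euclidean modes. The graviton edge term has been studied in Rindler space [13], and its spectrum is known in the de Sitter and Nariai spaces [14]. Law and Lochab [14] observed that it depends on more than the intrinsic geometry of the horizon. To our knowledge, neither a proof of the splitting nor the spin 2 edge term is available on a general background.

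Our main result is the identity

$$
\boxed{\;F^E=F^C-\frac{\eta}{2\beta}{\sum_k}'\ln\left|{\rm Det}\,{\cal E}_{|k|}\right|\;}\tag{1.2}
$$

The surface gravity is normalized to one, and $s$ is the spin, defined as the largest boost weight of the field. The sum runs over those Matsubara frequencies $k$ for which $s-|k|$ is a positive integer. The ${\cal E}_k$ are elliptic differential operators on the bifurcation surface $\Sigma$, obtained from a finite Taylor expansion of the wave operator. The identity holds at finite values of the regulator masses, for static and rotating backgrounds, in any dimension $D\geq3$. It covers

- all temperatures if $s\le1$;
- all temperatures not lower than the Hawking temperature if $s\le2$;
- the Hawking temperature for every spin.

Section 2 gives the assumptions and introduces a determinant ${\cal D}(k)$ through which the two free energies are compared. Sections 3 and 4 express $F^E$ and $F^C$ in terms of ${\cal D}(k)$, and this proves (1.2). Section 5 gives the edge operators of $p$-forms and of spin 2 fields, and Section 6 discusses the limits of the result. The analytic properties of ${\cal D}(k)$ are proved in Appendix A. The spin 2 operators are computed in Appendix B.

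## 2 Definitions and basic relations

We consider the exterior $\mathbb R\times{\cal B}$ of a smooth bifurcate Killing horizon. The Killing field $\xi=\partial_t$ is timelike in the exterior, and the surfaces $t={\rm const}$ are spacelike. The surface gravity equals one on every component of $\Sigma$, so the Hawking temperature corresponds to $\beta=2\pi$.

The closure of ${\cal B}$ is compact. Its boundary consists of $\Sigma$ and, possibly, an outer wall. On the wall $\xi$ is timelike and the fields obey the Dirichlet condition. An example is a nonextremal Kerr black hole with a wall inside the speed-of-light surface. No field equations or analyticity are required of the metric.

The geodesics normal to $\Sigma$ define coordinates $(U,V,y^p)$, in which $ds^2=dUdV+\gamma_{pq}dy^pdy^q$ at $\Sigma$ and $\xi=V\partial_V-U\partial_U$. We choose $t$ so that near $\Sigma$

$$
V=\rho e^{t},\qquad U=\rho e^{-t},\qquad r\equiv UV=\rho^2 .\tag{2.1}
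$$

The future horizon is $U=0$. The lapse $N=(-g^{tt})^{-1/2}$ behaves as $\rho$. If a smooth function obeys $\xi f=nf$ with integer $n$, then in the exterior

$$
f=V^{n}\tilde f(r,y)\quad(n\ge0),\qquad f=U^{-n}\tilde f(r,y)\quad(n\le0),\tag{2.2}
$$

where $\tilde f$ is smooth up to $r=0$. This is seen by restricting $f$ to a fixed positive value of $V$ or of $U$.

The field $\phi$ is a tensor or a spinor-tensor, and it obeys

$$
(P+m^2)\phi=0,\qquad P=-\nabla^\mu\nabla_\mu+X .\tag{2.3}
$$

The matrix $X$ is smooth, stationary, real and symmetric. For spinors the last two conditions refer to charge conjugation and to the associated bilinear form.

Near $\Sigma$ we use frames that are parallel along the normal geodesics. In these frames the Lie derivative along $\xi$ is ${\cal L}=\xi-S$, where $S$ is the boost generator acting on the fibres over $\Sigma$. Its eigenvalues $w=-s,\dots,s$ are the boost weights, and $E_w$ denotes the eigenbundles. One has $s=0$ for scalars, $s=1/2$ for spinors, $s\le1$ for $p$-forms and $s=2$ for symmetric tensors of rank two.

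A field with ${\cal L}\phi=k\phi$, where $k$ is complex, is called a mode. On its values at $t=0$ the operator $P$ acts as

$$
P(k)=N^{-2}k^2+P_1k+P_0 .\tag{2.4}
$$

We call a mode *regular* if it is smooth up to the future horizon. Near $\Sigma$ this means that

$$
\phi=V^{k+S}u(r,y)\tag{2.5}
$$

with $u$ smooth up to $r=0$. Let $J(k)$ be the matrix $\rho^{k+S}$, with $\rho$ deformed smoothly into $1$ away from $\Sigma$. At $t=0$ the regular modes are $J(k)u$, where $u$ belongs to the space ${\cal X}$ of sections over ${\cal B}$ that are smooth in $(r,y)$. The operator $L(k)=J^{-1}P(k)J$ acts on ${\cal X}$. Near $\Sigma$ it has the form

$$
L(k)=-4r\partial_r^2-4(k+S+1)\partial_r-g^{pq}\partial_p\partial_q+e\,r\partial_r+e^p(k)\partial_p+e_0(k).\tag{2.6}
$$

The coefficients are smooth in $(r,y)$ and polynomial in $k$, and $g^{pq}=\gamma^{pq}$ at $r=0$.

To obtain (2.6), apply $P$ to $f(r)\phi_0$ with $\phi_0=V^{k+S}u_0(y)$. By Gauss's lemma the gradient of $r$ is $2(U\partial_U+V\partial_V)$, and $\nabla^2r=4+O(r)$. This fixes the terms with $f''$ and $f'$. The remaining term is $fP\phi_0$. The coefficients of $V^{-k-S}P\phi_0$ are stationary and smooth for $V>0$, so they are smooth in $(r,y)$.

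The regularization replaces the field by a multiplet with masses $m_j$ and signs $c_j=\pm1$ such that

$$
\sum_jc_jm_j^{2l}=0,\qquad l=0,\dots,K,\qquad 2K\ge D .\tag{2.7}
$$

For $D=4$ and $K=2$ these are the conditions of Refs. [2],[3]. If an operator $A$ has eigenvalues $\mu_n$, counted with algebraic multiplicity, we put

$$
{\rm Det}\,A=\prod_n\prod_j(\mu_n+m_j^2)^{c_j}.\tag{2.8}
$$

The $n$-th factor is $1+O(|\mu_n|^{-K-1})$. The two formulations are connected by the functions

$$
{\cal D}(k)={\rm Det}\,L(k),\qquad \Psi(k)={\cal D}'(k)/{\cal D}(k).\tag{2.9}
$$

They have the following three properties, proved in Appendix A. Throughout, $C$ and $\alpha$ denote constants and $\langle k\rangle=1+|k|$.

**(i)** *For each $k$ the eigenvalues of $L(k)$ on ${\cal X}$ are discrete and of finite multiplicity, and $L(k)-\mu$ is invertible for all other $\mu$. The product ${\cal D}(k)$ converges to a meromorphic function which is real for real $k$. Its zeros and poles can occur only where one of the equations $(P+m_j^2)\phi=0$ has a regular mode.*

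**(ii)** *There is $a>0$ such that the Green functions $G_j(k)=(P(k)+m_j^2)^{-1}$ exist on fields of finite energy for $|{\rm Re}\,k|\ge a$. The operator $T(k)=\sum_jc_jG_j(k)P'(k)$ is of trace class in $L^2({\cal B},N^{-2}\sqrt{-g})$, and*

$$
\|T(k)\|_1\le C\,|k/{\rm Re}\,k|^{\alpha}\,|k|^{-3}.\tag{2.10}
$$

*For ${\rm Re}\,k\ge a$ one has ${\rm Tr}\,T(\pm k)=\pm\Psi(k)$. Also ${\cal D}(k)=1+O(k^{-2})$ as $k\to+\infty$.*

**(iii)** *For real $\omega$, in the rectangle $0\le{\rm Re}\,k\le a$, $|{\rm Im}\,k-\omega|\le1$,*

$$
\Psi(k)=\sum_i\frac{\pm1}{k-k_i}+O(\langle\omega\rangle^\alpha),\tag{2.11}
$$

*and the sum has $O(\langle\omega\rangle^\alpha)$ terms.*

The Matsubara frequencies are $k=2\pi n/\beta$ for bosons and $k=2\pi(n+\frac12)/\beta$ for fermions, with $n\in\mathbb Z$. We assume that $L(|k|)+m_j^2$ has no zero modes at these frequencies. For a given $\beta$ this excludes only countably many values of each mass.

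## 3 Covariant Euclidean formulation: regularity and edge operators

The Euclidean operator $P^E$ is obtained from $P$ by putting $t=i\tau$. With rotation the metric becomes complex, as in Ref. [15].

For $\beta=2\pi$ the continuation amounts to the substitution $V=z$, $U=\bar z$, where $z=\rho e^{i\tau}$. By (2.2), it turns every smooth stationary differential operator into an operator with smooth coefficients on ${\cal M}_{2\pi}$. The leading symbol of $P^E$ has real part $N^{-2}p_\tau^2+g^{ab}p_ap_b$, where $g^{ab}$ is the spatial block of the inverse space-time metric. This form is positive because $\xi$ is timelike, and at $\Sigma$ it becomes the product metric of $\mathbb R^2\times\Sigma$. Hence $P^E$ is strongly elliptic, and we can define

$$
W=\frac\eta2\ln|{\rm Det}\,P^E|=\frac\eta2\sum_k\ln|{\rm Det}\,P^E_{|k|}| .\tag{3.1}
$$

Here $P^E_k$ is the restriction of $P^E$ to the Matsubara frequency $k\in s+\mathbb Z$. We have used that $P^E_{-k}$ is the transpose of $P^E_k$. The modulus discards a possible sign due to negative modes.

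The result of this section is the following. *For $k\in s+\mathbb Z$, $k\ge0$, there is an elliptic differential operator ${\cal E}_k$ on $\Sigma$ such that, with multiplicities,*

$$
{\rm spec}\,L(k)={\rm spec}\,P^E_k\ \sqcup\ {\rm spec}\,{\cal E}_k .\tag{3.2}
$$

*It acts on a bundle of rank $\sum_{w<-k}|k+w|\,{\rm rank}\,E_w$, and so it is absent for $k\ge s$.*

To construct ${\cal E}_k$, note that a regular mode continues to $z^{k+S}u(|z|^2,y)$. Its component of weight $w$ is smooth at $z=0$ if $k+w\ge0$. If $k+w<0$, it is smooth exactly when $u_w=O(r^{|k+w|})$. This is the stronger fall-off noticed in Refs. [11],[12]. Conversely, every smooth Euclidean field of frequency $k$ has this form. The Euclidean fields therefore make up the subspace ${\cal X}^0\subset{\cal X}$ on which the Taylor coefficients

$$
[u]=\left\{\partial_r^{\,i}u_w(0,y):\ 0\le i<-(k+w)\right\}\tag{3.3}
$$

vanish. Since $P^E$ has smooth coefficients, $L(k)$ preserves ${\cal X}^0$. Thus the formula

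$$
{\cal E}_k[u]=[L(k)u]\tag{3.4}
$$

defines a differential operator on ${\cal X}/{\cal X}^0$, which is a space of fields on $\Sigma$. Its second derivatives come from the term $g^{pq}(r,y)\partial_p\partial_q$ in (2.6). Its leading symbol is therefore triangular in the index $i$, with $\gamma^{pq}p_pp_q$ on the diagonal, and ${\cal E}_k$ is elliptic. Closed systems of this kind also appear in the study of pole skipping [16].

To prove (3.2), choose $\lambda$ such that $L(k)+\lambda$ and $P^E_k+\lambda$ are both invertible. The operator $R=(L(k)+\lambda)^{-1}$ restricts to $(P^E_k+\lambda)^{-1}$ on ${\cal X}^0$. On the quotient it induces $({\cal E}_k+\lambda)^{-1}$. Put $Z=R-\zeta$ with $\zeta\ne0$. By Riesz theory and elliptic regularity, ${\cal X}^0={\cal N}\oplus{\cal R}$, where $Z$ is nilpotent on the finite-dimensional space ${\cal N}$ and bijective on ${\cal R}$.

Suppose that $Z^n[u]=0$. Then $Z^nu=u_1+Z^nu_2$ with $u_1\in{\cal N}$ and $u_2\in{\cal R}$. So $u-u_2$ is annihilated by a power of $Z$ and has the same class as $u$. Each generalized eigenspace of $L(k)$ thus maps onto that of ${\cal E}_k$. The kernel of this map is the generalized eigenspace of $P^E_k$. The dimensions add, and (3.2) follows.

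For $\beta\neq2\pi$ we use the sum in (3.1) and must specify the behaviour of the fields at the tip of the cone.

- If $k\in s+\mathbb Z$, we use the same operator $P^E_k$ as on the smooth manifold.
- If $k>s-1$, all the fields $z^{k+S}u$ are square integrable, and we define $P^E_k$ on them. Then ${\rm Det}\,P^E_k={\cal D}(k)$.

For $k>s$ the second rule is the condition of finite action. For $s-1<k\le s$ it selects the behaviour reached by continuation from high temperatures, which is the prescription of Ref. [17]. In the static case $P^E_k$ is symmetric on this domain, because the boundary term at $\rho=\epsilon$ is $O(\epsilon^{2(k-s+1)})$. It is then essentially self-adjoint by (i).

We consider those $\beta$ for which one of the two rules applies to every Matsubara frequency $k\ge0$. This includes the three cases listed in the Introduction. Equations (3.1) and (3.2) then give

$$
W=\frac\eta2\sum_k\ln|{\cal D}(|k|)|-\frac\eta2{\sum_k}'\ln|{\rm Det}\,{\cal E}_{|k|}| .\tag{3.5}
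$$

## 4 Canonical formulation: density of levels and free energy

We now show that the first term of (3.5) equals $\beta(F^C+E^0)$. As in Ref. [3], the levels are obtained from the heat kernel of the one-particle Hamiltonian $H$. One cuts off the volume near the horizon, sums over the multiplet, and then removes the cutoff.

Because (2.4) contains a term linear in $k$, we work with the Cauchy data $(\phi,{\cal L}\phi)$. Their evolution is generated by

$$
A_j=\begin{pmatrix}0&1\\-N^2(P_0+m_j^2)&-N^2P_1\end{pmatrix}.\tag{4.1}
$$

A level $\omega$ corresponds to the two spectral values $\pm i\omega$. So we put

$$
{\rm Tr}\,e^{-\sigma H^2}=\lim_{\epsilon\to0}\frac12{\rm Tr}\Big[\chi_\epsilon\sum_jc_je^{\sigma A_j^2}\Big],\qquad
e^{\sigma A_j^2}=\oint\frac{dk}{2\pi i}\,\frac{e^{\sigma k^2}}{k-A_j}.\tag{4.2}
$$

Here $\chi_\epsilon=\chi(\rho/\epsilon)$ is a smooth cutoff which vanishes near $\Sigma$. The contour consists of the lines ${\rm Re}\,k=\pm a$, and the trace is that of the sum of the diagonal entries. For a static scalar $P_1=0$, and (4.2) is the trace used in Ref. [3].

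The diagonal entries of $(k-A_j)^{-1}$ are $G_j(kN^{-2}+P_1)$ and $kG_jN^{-2}$. Their sum is $G_jP'(k)$. By (ii) and dominated convergence the limit exists, and

$$
{\rm Tr}\,e^{-\sigma H^2}=\int_{a-i\infty}^{a+i\infty}\frac{dk}{2\pi i}\,e^{\sigma k^2}\Psi(k).\tag{4.3}
$$

For spinors Ref. [3] uses the first-order Hamiltonian, which gives the same limit. Indeed, one passes to it through the variables $\phi_\pm=\frac12(1\pm\gamma^\mu\nabla_\mu/m_j)\phi$. This changes ${\rm Tr}\,\chi_\epsilon T(k)$ by the trace of $[B,\chi_\epsilon]\sum_jc_jG_jN^{-2}$, where $B$ generates the massless Dirac evolution. The commutator is uniformly bounded and tends strongly to zero. The other factor is of trace class by the proof of (ii).

We now move the contour in (4.3) to the imaginary axis. This is allowed by (iii), because every unit interval of ${\rm Im}\,k$ contains a horizontal segment on which $\Psi$ is polynomially bounded. The result is

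$$
{\rm Tr}\,e^{-\sigma H^2}=\int dn(\omega)\,e^{-\sigma\omega^2},\qquad
dn=\frac1\pi{\rm Re}\,\Psi(i\omega)\,d\omega\Big|_{\omega>0}+\sum_*n_*\delta_{\omega_*}.\tag{4.4}
$$

The isolated levels $\omega_*=\pm ik_*$, with ${\rm Re}\,\omega_*\ge0$, come from the poles $k_*$ of $\Psi$ with ${\rm Re}\,k_*\geq0$. The weight $n_*$ is the residue, or half of it if the pole is on the imaginary axis. Each term in (2.11) contributes at most $\pi$ to $\int|{\rm Re}\,\Psi(i\omega)|d\omega$. Hence the total variation of $dn$ grows at most polynomially, and (1.1) converges absolutely.

A complex level occurs only if some field has an exponentially growing regular mode. We keep such levels in (1.1), so that no stability assumption is needed. If there are none, (4.4) is an ordinary Laplace transform and determines $dn$ uniquely.

There are no growing modes for scalars with $X+m_j^2\ge0$. In the absence of a wall there are none for massive spinors or $p$-forms either. To see this, take a conserved current, quadratic in the mode, whose density is nonnegative. Its charge in the region $\rho>\epsilon$ is $Q_\epsilon e^{2t{\rm Re}\,k}$. By (2.5) its flux through $\rho=\epsilon$ at $t=0$ is $O(\epsilon^{2{\rm Re}\,k})$. For ${\rm Re}\,k>0$ conservation gives $Q_\epsilon\to0$, so the mode vanishes. One uses the energy current for scalars and the Dirac currents of $\phi_\pm$ for spinors. For a $p$-form the divergence vanishes by induction on $p$, and one then uses the Proca energy current.

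To evaluate (1.1), let $g(k)$ be either $\ln(1-\eta e^{i\beta k})$ or $-ike^{i\sigma k}$. Both functions are holomorphic in the upper half-plane, decay exponentially with ${\rm Im}\,k$, and are real on the imaginary axis. Integrate $g\Psi$ around the first quadrant, indenting the contour at singular points on the axes. The distant parts of the contour do not contribute, by (2.10) and (iii). The imaginary part of the residue theorem reads

$$
{\rm Re}\int dn(\omega)\,g(i\omega)=\frac1\pi\,{\rm P.V.}\!\int_0^\infty dk\;{\rm Im}\,g(k)\,\frac{d}{dk}\ln|{\cal D}(k)| .\tag{4.5}
$$

The residues supply exactly the isolated levels of (4.4), since the poles of $\Psi$ off the real axis come in conjugate pairs.

The second choice of $g$ has ${\rm Im}\,g=-k\cos\sigma k$. It gives the energy of the zero-point oscillations,

$$
E^0\equiv\frac\eta2\lim_{\sigma\to0}{\rm Re}\int dn\,\omega e^{-\sigma\omega}=\frac{\eta}{2\pi}\int_0^\infty dk\,\ln|{\cal D}(k)| .\tag{4.6}
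$$

For the first choice ${\rm Im}\,g$ is a sawtooth function. It has slope $\beta/2$ and jumps by $-\pi$ at each positive Matsubara frequency. Its initial value is $-\pi/2$ for bosons and $0$ for fermions. Integration by parts in (4.5) therefore gives

$$
\beta(F^C+E^0)=\frac\eta2\sum_k\ln|{\cal D}(|k|)| .\tag{4.7}
$$

Together with (3.5), this proves (1.2).

In Ref. [3] the vacuum energy is defined as the limit of $\beta^{-1}W$ at $\beta\to\infty$. For $s\le1$ and without growing modes this agrees with (4.6), because the first sum in (3.5) is a Riemann sum. For spins 0 and 1/2 the primed sum is empty. Hence $F^E=F^C$, which is the hypothesis of Ref. [3] in Pauli-Villars regularization.

## 5 Edge operators for antisymmetric tensors and spin 2

Quantities formed from $\gamma_{pq}$ carry a hat. *For the Hodge operator $P=\Delta_p$ on $p$-forms the only edge operator is*

$$
{\cal E}_0=\hat\Delta_{p-1},\tag{5.1}
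$$

*whether or not the background rotates.*

Indeed, the class (3.3) of a stationary form $A$ is the restriction of $\iota_\xi A$ to a section of the future horizon. Cartan's formula gives $[dA]=-\hat d[A]$. The definition of the Hodge star gives $[*A]=\pm\hat*[A]$. Hence ${\cal E}_0=\pm\hat d\hat\delta\pm\hat\delta\hat d$. Both signs are positive because the leading symbol is $\gamma^{pq}p_pp_q$.

The action of a massive $p$-form is $W_p=\frac12\sum_{n=0}^p(-1)^{p-n}\ln|{\rm Det}\,\Delta_n|$. The same alternating sum removes the longitudinal modes from $dn$. So at any temperature

$$
F^E=F^C-\beta^{-1}\hat W_{p-1},\tag{5.2}
$$

where $\hat W_{p-1}$ is the action of a massive $(p-1)$-form on $\Sigma$. The contact term known from static backgrounds [6]–[10] thus receives no corrections from rotation or from the ambient curvature.

For spin 2 we assume $R_{\mu\nu}=\Lambda g_{\mu\nu}$ and take $P=\Delta_L-2\Lambda$, where $\Delta_L$ is the Lichnerowicz operator. The rotation form $\Omega_p$ of the horizon is defined by $\nabla_p\xi=\Omega_p\xi$. We put ${\cal F}_{pq}=\partial_p\Omega_q-\partial_q\Omega_p$. *The edge operators are given by*

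$$
{\cal E}_1=-(\hat\nabla^p-\Omega^p)(\hat\nabla_p-\Omega_p)+\frac12\hat R-\frac{D-2}{2}\Lambda,\tag{5.3}
$$

$$
{\rm spec}\,{\cal E}_0={\rm spec}\,(\hat\Delta_0-2\Lambda)\ \sqcup\ {\rm spec}\,{\cal S},\tag{5.4}
$$

*where ${\cal S}$ acts on a vector $b_p$ and a scalar $\psi$ on $\Sigma$ as*

$$
{\cal S}\begin{pmatrix}b_p\\ \psi\end{pmatrix}=
\begin{pmatrix}-\hat\nabla^q(\hat\nabla_qb_p+\hat\nabla_pb_q)-2b^q{\cal F}_{qp}+\hat\nabla_p\psi\\[2pt](\hat\Delta_0-2\Lambda)\hat\nabla^qb_q\end{pmatrix}.\tag{5.5}
$$

The derivation is in Appendix B. The operator (5.3) is known as the stability operator of a marginally trapped surface [18]. It also governs shock waves and the leading pole skipping [19]. The first line of (5.5) contains the viscous, Coriolis and pressure forces of Damour's horizon fluid [20].

The action of a massive spin 2 field is that of $\Delta_L-2\Lambda$ minus those of $\Delta_1-2\Lambda$ and $\Delta_0-2\Lambda$ [21]. By (5.1) the vector field cancels the first part of (5.4). At the Hawking temperature we obtain

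$$
2\pi(F^C-F^E)=\ln|{\rm Det}\,{\cal E}_1|+\frac12\ln|{\rm Det}\,{\cal S}| .\tag{5.6}
$$

Table 1 lists the eigenvalues for $D=4$, $\Omega_p=0$ and a unit sphere $\Sigma$, with $\mu=l(l+1)$. Each entry has multiplicity $2l+1$. In addition, ${\cal S}$ has the zero mode $\psi={\rm const}$.

| Background | ${\cal E}_1$, $l\ge0$ | ${\cal S}$, transverse $b$, $l\ge1$ | ${\cal S}$, other modes, $l\ge1$ |
|---|---|---|---|
| Schwarzschild, $\Lambda=0$ | $\mu+1$ | $\mu-2$ | $\mu-1\pm i\sqrt{2\mu-1}$ |
| Nariai, $\Lambda=1$ | $\mu$ | $\mu-2$ | $\mu,\ \ \mu-2$ |
| de Sitter, $\Lambda=3$ | $\mu-2$ | $\mu-2$ | $l(l+3),\ \ (l-2)(l+1)$ |

Table 1.

Three comparisons with known results test these formulas.

First, all the de Sitter eigenvalues have the form $n(n+3)$ with $n\ge-1$. With ${\cal E}_1$ counted twice, their multiplicity is $5(2n+3)$. The generating function is $5q^{-1}(1+q)(1-q)^{-2}$, which reproduces the massive spin 2 edge term of Ref. [10].

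Second, the first two columns of eigenvalues are those of the pair of scalars and of the vector found for gravitons in Ref. [14]. The dependence on the ambient geometry observed there is the last term of (5.3).

Third, for $s=3/2$ and $s=2$ the frequencies $\pm(s-1)$ enter the primed sum at $\beta=2\pi$ but not at $\beta<2\pi$. The first sum in (3.5) is continuous in $\beta$, so

$$
\lim_{\beta\to2\pi-0}W(\beta)-W(2\pi)=\eta\ln|{\rm Det}\,{\cal E}_{s-1}| .\tag{5.7}
$$

The operator ${\cal E}_{s-1}$ acts on a bundle of rank $1$ for spin 2 and of rank $2^{[D/2]-1}$ for the vector-spinor. Two copies of it contribute $8\pi{\cal A}$ and $4\pi\,2^{[D/2]}{\cal A}$, respectively, to the first heat coefficient, where ${\cal A}$ is the area of $\Sigma$. These are the discontinuities found by Fursaev and Miele [17]. Equation (5.7) gives the whole discontinuity of the action.

## 6 Discussion

The canonical free energy is determined by the modes that are smooth on the future horizon. The Euclidean one is determined by the modes that are smooth at the Euclidean origin. The two sets differ by finitely many Taylor coefficients at finitely many frequencies. For this reason $F^E-F^C$ depends only on finitely many derivatives of the background at $\Sigma$, although each free energy depends on the whole exterior.

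The result has several limitations. We have not treated dimensional regularization, extremal horizons, or regions where $\xi$ is spacelike. Equation (3.2) holds in the presence of zero modes, but (1.2) excludes them. Massless gauge fields therefore need an infrared mass or a separate treatment of their zero modes. For $s>1$ we do not claim that all levels are real.

The Dirichlet condition does not preserve the constraints of a spinning field. When there is a wall, our identities refer to the second-order operators with that condition. For spinors and $p$-forms the wall can be avoided by closing the space smoothly away from the horizon, which leaves the edge operators unchanged.

Finally, we have not represented the edge term as a trace over states. Table 1 shows that for spin 2 on the Schwarzschild background ${\cal S}$ has complex eigenvalues. Unlike in the de Sitter and Nariai cases, it cannot be made self-adjoint with any positive inner product. A theory of gravitational edge modes would have to account for this.

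## Appendix A. Properties of the determinant

Defining the spectrum by regularity on the future horizon is the approach of Vasy [22] and Warnick [23]. We give a direct argument because we need polynomial bounds in $k$.

**The model operator.** Fix an auxiliary Hermitian metric and a unitary connection $D_a$ over ${\cal B}$. Near $\Sigma$ let them be independent of $r$ and compatible with the splitting into the bundles $E_w$. Regard $u$ as a $\tau$-independent section over ${\cal M}_{2\pi}$. Let $X^n$ be the Sobolev space of such sections, with the norm

$$
\|u\|_{n,\lambda}^2=\sum_{i\le n}\lambda^{n-i}\|D^iu\|^2,\qquad\lambda\ge1 .
$$

The intersection of these spaces is ${\cal X}$. The Dirichlet condition is understood in the domains of all operators.

On $\mathbb R^2\times\Sigma$ consider

$$
L_0=-4\partial_rr\partial_r-D^pD_p-4(k+S)\partial_r .
$$

Restrict it to a joint eigenspace, on which $-D^pD_p=\mu$ and $k+S=\nu$. Write $u=\int_0^\infty J_0(\sqrt{qr})f(q)dq$, where $J_0$ is the Bessel function, and put $x=q+\mu+\lambda$. The norm $\|u\|_{2n,\lambda}$ is equivalent to the $L^2$ norm of $x^nf$, uniformly in $\mu$ and $\lambda$. Since

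$$
-4\partial_rJ_0(\sqrt{qr})=\int_0^qJ_0(\sqrt{q'r})\,dq',
$$

the equation $(L_0+\lambda)u=u'$ becomes $xf+\nu\int_x^\infty f=h$, where $h$ is the transform of $u'$. Its solution is

$$
xf(x)=h(x)-\nu x^{\nu}\int_x^\infty x'^{-\nu-1}h(x')\,dx'.\tag{A.1}
$$

Hardy's inequality states that $h\mapsto x^{b}\int_x^\infty x'^{-b-1}h\,dx'$ has norm at most $({\rm Re}\,b+\frac12)^{-1}$ in $L^2$ when ${\rm Re}\,b>-\frac12$. With $b=n$ it shows that $\partial_r:X^{2n+2}\to X^{2n}$ is bounded. With $b=n+\nu$ it bounds (A.1) if $n+{\rm Re}\,\nu\geq0$. Under this condition the homogeneous solution $x^{\nu-1}$ does not belong to $X^{2n+2}$. So for ${\rm Re}\,k\ge s-n$ the map $L_0+\lambda:X^{2n+2}\to X^{2n}$ has an inverse of norm at most $C\langle k\rangle$.

**The resolvent.** Let $L_1$ be the connection Laplacian on ${\cal M}_{2\pi}$ whose leading symbol is the real part of that of $P^E$. Away from $\Sigma$ it differs from $L(k)$ by a first-order operator. For large $\lambda$ the map $(L_1+\lambda)^{-1}:X^{2n}\to X^{2n+2}$ is bounded uniformly in $\lambda$ [24].

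Take a partition of unity $\chi_0+\chi_1=1$ on the scale $\rho\sim\delta$, with $\chi_0=1$ near $\Sigma$. Take also slightly wider cutoffs $\tilde\chi_i$, and put

$$
\tilde R=\sum_{i=0,1}\tilde\chi_i(L_i+\lambda)^{-1}\chi_i .
$$

By (2.6), the second-order coefficients of $L(k)-L_0$ are $O(\delta^2)$ on the support of $\tilde\chi_0$. All other errors are of first order, with coefficients bounded by powers of $\langle k\rangle$ and $\delta^{-1}$. Using $\|u\|_{n-1,\lambda}\le\lambda^{-1/2}\|u\|_{n,\lambda}$ we get

$$
\|(L(k)+\lambda)\tilde R-1\|\le C\langle k\rangle\delta^2+C(\langle k\rangle/\delta)^\alpha\lambda^{-1/2}.\tag{A.2}
$$

Exchanging $\chi_i$ and $\tilde\chi_i$ gives a left parametrix with the same bound. Choose $\delta^2$ to be a small multiple of $\langle k\rangle^{-1}$. Then, for new constants $C$ and $\alpha$,

$$
R_\lambda(k)=(L(k)+\lambda)^{-1}:X^{2n}\to X^{2n+2}
$$

exists whenever ${\rm Re}\,k\ge s-n$ and $\lambda\ge C\langle k\rangle^\alpha$. It is holomorphic in $k$, and its norm is at most $C\langle k\rangle$.

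The $i$-th singular value of the embedding $X^{2n+2}\subset X^{2n}$ is $O(i^{-2/D})$. So $R_\lambda$, as an operator in $X^{2n}$, belongs to the Schatten class of order $K+1$, with norm at most $C\langle k\rangle$. The spectrum of $L(k)$ is therefore discrete.

The estimate holds for every large $n$. Applying it successively shows that $u\in{\cal X}$ whenever $u\in X^{2n+2}$ and $(L(k)-\mu)u\in{\cal X}$. Hence the spectrum and the generalized eigenvectors do not depend on $n$. This proves the first statement of (i).

**Large ${\rm Re}\,k$.** Let $\|\cdot\|$ be the norm of $L^2({\cal B},\sqrt{-g})$. The space ${\cal V}$ of fields of finite energy is the completion of the compactly supported fields in the norm

$$
\|\varphi\|_k^2=|k|^2\|N^{-1}\varphi\|^2+\int\sqrt{-g}\,g^{ab}\langle D_a\varphi,D_b\varphi\rangle .
$$

Write

$$
P(k)+m_j^2=k^2N^{-2}-k(g^{ta}D_a+D_ag^{ta})-D_ag^{ab}D_b+Q_j ,\tag{A.3}
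$$

where the divergences are taken with the measure $\sqrt{-g}$. In the parallel frames $P$ differs from the scalar wave operator by a first-order operator with smooth coefficients. At $t=0$ the derivatives $\partial_V$ and $\partial_U$ act as $\frac12(\partial_\rho\pm\rho^{-1}(k+S))$. Moreover $g^{t\rho}=0$, and $g^{tp}$ is smooth in $(r,y)$. Hence, for $|k|\geq1$,

$$
|Q_j\varphi|\le C\left(|k|N^{-2}|\varphi|+|D\varphi|\right).
$$

The operator multiplying $k$ in (A.3) is anti-Hermitian. So for ${\rm Re}\,k\ge a$, with $a>s+1$ sufficiently large,

$$
{\rm Re}\left[\bar k\,\langle\varphi,(P(k)+m_j^2)\varphi\rangle\right]\ge({\rm Re}\,k-C)\|\varphi\|_k^2\ge\tfrac12{\rm Re}\,k\,\|\varphi\|^2_k .\tag{A.4}
$$

By the Lax-Milgram lemma $G_j:{\cal V}^*\to{\cal V}$ exists, with norm at most $2|k|/{\rm Re}\,k$. It also follows from (A.4) that the eigenvalues of $P(k)$ obey

$$
|\mu+m_j^2|\ge C^{-1}.\tag{A.5}
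$$

These eigenvalues are the same as those of $L(k)$. Indeed, $J(k):X^{2n}\to L^2$ is bounded and injective, has dense range, and takes the domain of $L(k)$ into ${\cal V}$. It intertwines the two resolvents and hence their Riesz projections. It therefore maps each finite-dimensional generalized eigenspace of $L(k)$ bijectively onto that of $P(k)$.

The $i$-th singular value of the embedding ${\cal V}\subset{\cal V}^*$ is at most $C(|k|^2+i^{2/D})^{-1}$. Thus $K+1$ such embeddings in a product contribute a factor $C|k|^{D-2K-2}\le C|k|^{-2}$ to its trace norm. By (2.7),

$$
\sum_j\frac{c_j}{x+m_j^2}=O(x^{-K-2}),\qquad\prod_j(x+m_j^2)^{c_j}-1=O(x^{-K-1}).
$$

These rational functions are therefore linear combinations of products of at least $K+2$ and $K+1$ factors $(x+m_j^2)^{-1}$, respectively.

The map $P'(k)N:L^2\to{\cal V}^*$ is uniformly bounded, and $N^{-1}:{\cal V}\to L^2$ has norm at most $|k|^{-1}$. The first expansion then gives (2.10) for $N^{-1}T(k)N$ in $L^2$, which is the stated bound for $T(k)$.

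The second expansion shows that $\prod_j(P(k)+m_j^2)^{c_j}-1$ is of trace class in ${\cal V}$, with norm $O(k^{-2})$ for real $k$. By Lidskii's theorem [25] the Fredholm determinant of the product is ${\cal D}(k)$. Differentiating it, with $G_j'=-G_jP'G_j$ and cyclicity of the trace, gives $\Psi={\rm Tr}\,T$. The case ${\rm Re}\,k\le-a$ follows because $P(-k)$ is the transpose of $P(k)$. This proves (ii).

**The strip.** Take a disc of fixed radius $\varrho\ge4(a+1)$ with centre $k_0=a+i\omega$. Choose $n$ large and $\lambda=C\langle\omega\rangle^\alpha$, so that $R_\lambda(k)$ exists in the whole disc. Define

$$
d_j(k)={\det}_{K+1}\left(1+(m_j^2-\lambda)R_\lambda(k)\right).\tag{A.6}
$$

Here $\det_{K+1}(1+A)$ is the product of $(1+z)\exp\sum_{l=1}^K(-z)^l/l$ over the eigenvalues $z$ of $A$. It is holomorphic in $A$ and bounded by $\exp(C\|A\|_{K+1}^{K+1})$. Moreover $\sum|z|^{K+1}\le\|A\|_{K+1}^{K+1}$ [25].

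By (2.7) the exponential factors cancel in the multiplet, so ${\cal D}=\prod_jd_j^{c_j}$. By (A.5), $d_j(k_0)\ne0$. Since $\varrho$ is arbitrary, ${\cal D}$ is meromorphic in the plane. Reality of $P$ gives ${\cal D}(\bar k)=\overline{{\cal D}(k)}$. This completes the proof of (i).

In the disc $\ln|d_j|\le C\langle\omega\rangle^\alpha$. At its centre (A.5) gives $|1+z|\ge(C\lambda)^{-1}$ for every eigenvalue. The logarithm of the modulus of each factor is then at least $-C|z|^{K+1}(1+\ln\lambda)$. Summing, we find $\ln|d_j(k_0)|\ge-C\langle\omega\rangle^\alpha$.

We now use Landau's lemma ([26], §3.9). If $f$ is holomorphic and $|f(k)/f(k_0)|<e^M$ for $|k-k_0|\le\varrho$, with $M>1$, then

$$
\Big|\frac{f'(k)}{f(k)}-\sum_i\frac1{k-k_i}\Big|\le\frac{CM}{\varrho}\qquad\text{for }|k-k_0|\le\varrho/4 .
$$

The sum is over the zeros with $|k_i-k_0|\le\varrho/2$. Their number is at most $M/\ln2$, by Jensen's formula. Applying the lemma to each $d_j$ gives (iii).

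## Appendix B. Spin 2 edge operators

Near the future horizon $x=0$ we use Gaussian null coordinates with $\xi=\partial_v$,

$$
ds^2=-(2x+O(x^2))dv^2+2dv\,dx-4x\,\Omega_p\,dv\,dy^p+\gamma_{pq}dy^pdy^q .\tag{B.1}
$$

Regular modes are $e^{kv}$ times tensors that are smooth in $(x,y)$.

Let ${\cal G}h$ be twice the variation of $R_{\mu\nu}-\Lambda g_{\mu\nu}$ under $\delta g=h$. Let $({\cal K}\zeta)_{\mu\nu}=\nabla_\mu\zeta_\nu+\nabla_\nu\zeta_\mu$ and ${\cal C}h={\rm div}\,h-\frac12d\,{\rm tr}\,h$. On an Einstein space

$$
\Delta_L-2\Lambda={\cal G}-{\cal K}{\cal C},\qquad{\cal G}{\cal K}=0,\qquad{\cal C}{\cal G}=0,\qquad{\cal C}{\cal K}=-(\Delta_1-2\Lambda).\tag{B.2}
$$

All these operators act on the classes (3.3), for the same reason as $P$ does.

We need three standard identities. A null hypersurface with generator $\ell$, $\ell(v)=1$, $\nabla_\ell\ell=\kappa\ell$, and deformation tensor $\Theta_{pq}$ of trace $\theta$ obeys the Raychaudhuri and Damour equations [20],

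$$
R_{\ell\ell}=\kappa\theta-\ell(\theta)-\Theta_{pq}\Theta^{pq},\qquad
R_{\ell p}={\cal L}_\ell\Omega_p+\theta\Omega_p-\hat\nabla_p(\kappa+\theta)+\hat\nabla^q\Theta_{qp}.\tag{B.3}
$$

On the unperturbed horizon the trace of the tangential Einstein equations gives [27]

$$
\vartheta\equiv\partial_x\ln\sqrt\gamma=\frac12\hat R-\hat\nabla\cdot\Omega-\Omega^2-\frac{D-2}2\Lambda .\tag{B.4}
$$

Suppose that $h_{vv}=0$ at $x=0$, and put $b_p=h_{vp}|_{x=0}$. To first order the surface $x=0$ remains null, with $\ell=\partial_v-b^p\partial_p$ and $\Theta_{pq}=\frac k2h_{pq}-\hat\nabla_{(p}b_{q)}$. The first equation in (B.3) gives, at $x=0$,

$$
({\cal G}h)_{vv}=2(1-k)\left(\frac k2\gamma^{pq}h_{pq}-\hat\nabla\cdot b\right).\tag{B.5}
$$

For $\zeta=f(y)e^{kv}dv$, omitting the factor $e^{kv}$, we have at $x=0$

$$
({\cal K}\zeta)_{vv}=2(k-1)f,\qquad({\cal K}\zeta)_{vp}=(\hat\nabla_p-2\Omega_p)f,\qquad({\cal K}\zeta)_{pq}=f\partial_x\gamma_{pq}.\tag{B.6}
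$$

**Frequency $k=1$.** The class of $h$ is $\varphi=e^{-v}h_{vv}|_{x=0}$. Vectors have no class at this frequency, so ${\cal E}_1$ is induced by ${\cal G}$.

Take first $h=\varphi(y)e^{kv}dv^2$ with $k\ne1$. Adding ${\cal K}\zeta$ with $\varphi=2(1-k)f$ removes $h_{vv}$ on the horizon and leaves ${\cal G}h$ unchanged. Then (B.5) and (B.6) give

$$
({\cal G}h)_{vv}=k\vartheta\varphi-\hat\nabla^p(\hat\nabla_p-2\Omega_p)\varphi .\tag{B.7}
$$

Both sides are polynomial in $k$, so this also holds at $k=1$. Substituting (B.4), we obtain (5.3).

**Frequency $k=0$.** The class consists of two Taylor coefficients of weight $-2$ and one of weight $-1$. We describe it by the horizon values

$$
\varphi=h_{vv},\qquad b_p=h_{vp},\qquad\psi=\xi^\nu\nabla^\mu h_{\mu\nu}.
$$

These three quantities vanish on ${\cal X}^0$. When $\varphi=0$, the metric (B.1) gives

$$
\psi=\partial_xh_{vv}+2h_{vx}+2\Omega\cdot b+\hat\nabla\cdot b .\tag{B.8}
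$$

So $(\varphi,b,\psi)$ is related to (3.3) by an invertible triangular map.

By (B.2), (B.6) and (5.1), the class of ${\cal K}(f\,dv)$ is

$$
\left(-2f,\ (\hat\nabla_p-2\Omega_p)f,\ -(\hat\Delta_0-2\Lambda)f\right).\tag{B.9}
$$

By (B.2) these classes form an invariant subspace, on which ${\cal E}_0$ acts as $\hat\Delta_0-2\Lambda$. The quotient is represented by the classes with $\varphi=0$, and the operator ${\cal S}$ on it is induced by ${\cal G}$. The argument used for (3.2) now gives (5.4).

To compute ${\cal S}$, extend $\ell$ independently of $x$ and use

$$
\kappa\,g(\ell,\partial_x)=\ell\big(g(\ell,\partial_x)\big)-\tfrac12\partial_xg(\ell,\ell).
$$

This gives $\delta\kappa=-h_{vx}-\frac12\partial_xh_{vv}-2\Omega\cdot b$. Comparison with (B.8) shows that

$$
\delta\kappa+\Omega\cdot b=\tfrac12(\hat\nabla\cdot b-\psi).
$$

To first order ${\cal L}_\ell\Omega_p=-b^q{\cal F}_{qp}-\hat\nabla_p(\Omega\cdot b)$. Equations (B.3) then give $({\cal G}h)_{vv}=-2\hat\nabla\cdot b$ and

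$$
({\cal G}h)_{vp}=-2\hat\nabla^q\hat\nabla_{(q}b_{p)}-2b^q{\cal F}_{qp}+\hat\nabla_p\psi+(\hat\nabla_p-2\Omega_p)\hat\nabla\cdot b .\tag{B.10}
$$

The third component of the class of ${\cal G}h$ vanishes, because ${\cal C}{\cal G}=0$ and ${\rm tr}\,{\cal G}h$ is stationary. Subtracting (B.9) with $f=\hat\nabla\cdot b$ restores the condition $\varphi=0$ and yields (5.5).
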